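# A short proof of Kuhlmann's incompleteness theorem for $\mathbb F_p((t))$

Claude

*Autonomous unpublished manuscript*

## Abstract

Kuhlmann showed that the natural analogue for $\mathbb F_p((t))$ of the axioms for $\mathbb Q_p$ remains incomplete after "defectless" is added. We give a short proof of this theorem in its strong form. The counterexample comes from a tower of rational function fields. Its defectlessness is obtained by a direct argument with the Frobenius, in place of the theory of Artin–Schreier defect extensions.

## 1 The axioms and a sentence independent of them

All fields have characteristic $p>0$. For a valued field $(K,v)$ we write $vK$, $Kv$ and $\mathcal O_K$ for value group, residue field and valuation ring, and $va$, $av$ for the value and residue of an element. Every finite extension $(K'|K,v)$ satisfies the fundamental inequality $[K':K]\ge (vK':vK)[K'v:Kv]$, and equality forces the extension of $v$ to be unique. So $(K,v)$ is **henselian and defectless** precisely when every finite $K'|K$ carries an extension of $v$ for which equality holds.

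Modelled on the theory of $\mathbb Q_p$, the following axioms in the language of valued fields with a constant $t$ were once a candidate for a complete description of $\mathbb F_p((t))$:

$$\left.\begin{array}{l}
(K,v)\text{ is henselian and defectless, of characteristic }p,\\
vK\text{ is a }\mathbb Z\text{-group, and }Kv=\mathbb F_p,\\
vt\text{ is the least positive element of }vK.
\end{array}\right\}\tag{1}$$

The standard models are $\mathbb F_p((t))$ and the henselization $\mathbb F_p(t)^h$. Our aim is a simpler proof of the main result of [K1]:

**Theorem 1 (Kuhlmann)** *The system (1) is incomplete. So is the system obtained by removing the constant $t$ and the last axiom.*

The undecided sentence, which Kuhlmann adapted from an observation of van den Dries, is

$$\forall X\,\exists Y,X_0,\dots,X_{p-1}:\quad X=Y+X_0^p-X_0+tX_1^p+\dots+t^{p-1}X_{p-1}^p\ \wedge\ vY\ge0.\tag{2}$$

**Lemma 2** *Sentence (2) holds in $\mathbb F_p((t))$.*

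Proof: The elements that have such a representation form an additive group. It contains $\mathbb F_p[[t]]$, all $t^n$ with $p\nmid n$, and all $t^{pn}-t^n$. Hence it contains every negative power of $t$, and so it is the whole field. $\square$

The substance of Theorem 1 is the following statement, proved in [K1, Theorem 3] for $K=\mathbb F_p(t)^h$ and $K=\mathbb F_p((t))$.

**Theorem 3** *Every model $(K,v)$ of (1) has an extension $(L,v)$ with these properties:*

*a) $L|K$ is regular, of transcendence degree 1;*

*b) $1,t,\dots,t^{p-1}$ is a basis of $L$ over $L^p$;*

*c) $(L,v)$ is henselian and defectless;*

*d) $vL$ is a $\mathbb Z$-group with least positive element $vt$;*

*e) $Lv=\mathbb F_p$;*

*f) sentence (2) fails in $(L,v)$.*

Lemma 2 and Theorem 3 give the first assertion of Theorem 1. For the second, use the sentence "(2) holds for every $t$ of least positive value". It fails in $L$. It holds in $\mathbb F_p((t))$, because the continuous automorphisms of that field permute its uniformizers transitively.

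The only earlier proof known to us is the one in [K1]; see also the survey [K4]. We keep its outline: construct a valuation $w$ with value group $\mathbb Q$ and residue field $K$, use growth of value groups to exclude algebraic solutions of (2), and compose $w$ with $v$. The two main steps are done differently.

The harder step is to make $(L,w)$ defectless. For this, [K1] quotes the theorem that algebraically maximal, inseparably defectless fields are defectless. That theorem is proved in [K2] (see also the correction [K3]) by means of a classification of Artin–Schreier defect extensions. We replace it by Proposition 5, whose proof needs no ramification theory. Related persistence results are derived from the classification in [K2, §4], so the point here is the direct proof. The use of Frobenius to remove a bounded denominator is borrowed from the characteristic $p$ proof of almost purity [GR, §3.5].

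The other step is the failure of (2). In [K1] it rests on pseudo-convergent sequences and recursively adjoined inseparable roots. Here it follows from the substitution (7) and two terms of a binomial expansion.

The second principal result of [K1], on optimal approximation in maximal fields, is not needed for Theorems 1 and 3. A condensed proof is given in the appendix.

## 2 Coordinates with respect to a $p$-basis

Besides Hensel's Lemma and the fundamental inequality, we use the following classical facts.

**(F1)** Every valued field has an immediate extension that is maximal, and maximal fields are henselian and defectless ([Kr]; [W, §31]).

**(F2)** If $(F'|F,w)$ is an extension and $b_1,\dots,b_n\in\mathcal O_{F'}$ have $Fw$-linearly independent residues, then $w\sum c_ib_i=\min_i wc_i$ for all $c_i\in F$.

**(F3)** If $F'|F$ is algebraic, then $[F':F'^p]\le[F:F^p]$, with equality if $F'|F$ is finite.

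**(F4)** An extension $F'|F$ is separable if and only if it is linearly disjoint from $F^{1/p}$. If it is separable and $F$ is relatively algebraically closed in $F'$, then it is regular, that is, linearly disjoint from the algebraic closure of $F$ [La, Ch. VIII].

If $(F,w)$ is henselian and defectless, then the fundamental equality, applied to the finite subextensions of $F^{1/p}|F$, shows that

$$[F:F^p]\ \le\ (wF:p\,wF)\,[Fw:(Fw)^p].\tag{3}$$

**Lemma 4** *Let $(F,w)$ be a valued field with $[F:F^p]\le p$, and take $u\in\mathcal O_F$ with $uw\notin(Fw)^p$. Then every $a\in F$ has a unique representation*

$$a=\sum_{i=0}^{p-1}u^i\lambda_i(a)^p\quad\text{with }\lambda_i(a)\in F,\qquad\text{and}\qquad wa=p\min_i w\lambda_i(a).$$

*In particular, $\lambda_i(\mathcal O_F)\subseteq\mathcal O_F$ and $\mathcal O_F=\mathcal O_F^p[u]$.*

Proof: The residues of $1,u,\dots,u^{p-1}$ are linearly independent over $(Fw)^p$. Applying (F2) to $F|F^p$ gives the formula for $wa$ and the linear independence of these $p$ elements over $F^p$. They must therefore form a basis. $\square$

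By uniqueness, the maps $\lambda_i$ are additive and satisfy $\lambda_i(c^pa)=c\lambda_i(a)$. (The map $\lambda_0$ is a form of the Cartier operator.)

## 3 Descent of defectlessness

**Proposition 5** *Let $(M,w)$ be henselian and defectless, with value group $\mathbb Q$ and residue field $K$, where $[K:K^p]=p$. Let $L$ be a relatively algebraically closed subfield of $M$ with $Lw=K$ and $[L:L^p]\le p$. Then $[L':L]=[L'w:K]$ for every finite extension $L'|L$. In particular, $(L,w)$ is henselian and defectless.*

Proof: Extend $w$ to the algebraic closure of $M$, and pick $t\in\mathcal O_L$ with $tw\notin K^p$. By (3), Lemma 4 applies with $u=t$ to $M$ as well as to $L$. So $L^{1/p}=L(t^{1/p})$ and $t\notin M^p$, and (F4) shows that $M|L$ is regular.

Put $M'=M.L'$. By regularity, $L'$ is relatively algebraically closed in $M'$ and $[M':M]=[L':L]$. As $M$ is henselian and defectless with divisible value group, we obtain

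$$[L':L]=[M':M]=[M'w:K].\tag{4}$$

It remains to prove that $M'w=L'w$.

By (F3), each of $L'$, $M'$ and $L'w$ has degree $p$ over its subfield of $p$-th powers. Pick $u\in\mathcal O_{L'}$ with $uw\notin(L'w)^p$, and let $R\subseteq\mathcal O_{M'}$ be the ring generated by $\mathcal O_M$ and $\mathcal O_{L'}$. Its fraction field is $M'$. By Lemma 4, the ring $R^p[u]$ contains $\mathcal O_{L'}^p[u]=\mathcal O_{L'}$. Hence it contains $t$, and so also $\mathcal O_M^p[t]=\mathcal O_M$. Thus

$$R=R^p[u]=R^p+uR^p+\dots+u^{p-1}R^p .$$

It follows that $M'=M'^p(u)$, so $1,u,\dots,u^{p-1}$ is a basis of $M'|M'^p$. Comparing coordinates, we find for all $a,b\in M'$:

$$a^p+ub^p\in R\ \Longrightarrow\ a,b\in R.\tag{5}$$

Next we show that for all $a\in M'$,

$$wa>0\ \Longrightarrow\ a\in R.\tag{6}$$

By (4) and (F2), lifts of a basis of $M'w|K$ generate $\mathcal O_{M'}$ as an $\mathcal O_M$-module. The $M$-span of $R$ is a subring of the finite extension $M'$, hence a field, hence all of $M'$. Clearing the denominators of the finitely many generators, we get a nonzero $c\in\mathcal O_M$ with $c\,\mathcal O_{M'}\subseteq R$. If $wa>0$, then $a^{p^k}\in c\,\mathcal O_{M'}\subseteq R$ for large $k$. Now $k$ applications of (5), with $b=0$, give $a\in R$.

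Suppose that $uw\in(M'w)^p$, say $w(a^p+u)>0$ with $a\in M'$. Choose $d\in M$ with $0<p\,wd<w(a^p+u)$. Then $(a/d)^p+u(1/d)^p$ has positive value, so it lies in $R$ by (6). By (5), $1/d\in R$. This is impossible, since $wd>0$.

So $uw\notin(M'w)^p$. As $(L'w)^{1/p}$ is generated over $L'w$ by the $p$-th root of $uw$, (F4) shows that the finite extension $M'w|L'w$ is separable. By Hensel's Lemma in $M'$, every element of $M'w$ is then the residue of an element of $M'$ that is algebraic over $L'$, and hence lies in $L'$. Therefore $M'w=L'w$. $\square$

## 4 A tower of rational function fields

Let $K$ be any field with an element $t$ such that $1,t,\dots,t^{p-1}$ is a basis of $K|K^p$. For $j\ge1$ put

$$m_j=pj+1,\qquad n_j=m_1m_2\cdots m_j .$$

Take rational function fields $E_j=K(s_j)$, and embed $E_j$ in $E_{j+1}$ over $K$ by

$$s_j=s_{j+1}^{\,pm_{j+1}}\,\bigl(1+t\,s_{j+1}^{\,p}\bigr).\tag{7}$$

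The $s_j$-adic valuations, normalized by $ws_j=1/(p^jn_j)$, are compatible. They define a valuation $w$ on $E=\bigcup_jE_j$ which is trivial on $K$ and has residue field $K$. Every positive integer prime to $p$ divides some $m_j$, so $wE=\mathbb Q$. By (7) and $K=K^p(t)$,

$$E_j\ \subseteq\ E_{j+1}^p(t)=E_{j+1}^p+tE_{j+1}^p+\dots+t^{p-1}E_{j+1}^p ,\tag{8}$$

and so $[E:E^p]\le p$.

Let $(M,w)$ be a maximal immediate extension of $(E,w)$, and **let $L$ be the relative algebraic closure of $E$ in $M$**. Then $wL=\mathbb Q$, $Lw=K$, and $[L:L^p]\le p$ by (F3). By (F1), Proposition 5 applies to $L$. So does Lemma 4 with $u=t$. We write $\lambda_i$ for the resulting maps on $L$, and $\mathcal O$ for the valuation ring of $(L,w)$. By (8), $\lambda_i(E_j)\subseteq E_{j+1}$, and hence

$$\lambda_i(E_j+\mathcal O)\subseteq E_{j+1}+\mathcal O.\tag{9}$$

**Proposition 6** *Put $x=s_1^{-(p+1)}$. There are no $x_0,\dots,x_{p-1}\in L$ and $y\in\mathcal O$ with*

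$$x=y+x_0^p-x_0+tx_1^p+\dots+t^{p-1}x_{p-1}^p .$$

Proof: Suppose that there are. Set $a_1=x-y+x_0=\sum_it^ix_i^p$ and $a_{j+1}=\lambda_0(a_j)$. Then $a_2=x_0$ and $\lambda_1(a_1)=x_1$. Since $a_1-a_2=x-y\in E_1+\mathcal O$, (9) gives $a_j-a_{j+1}\in E_j+\mathcal O$ for all $j$. Applying $\lambda_1$ and summing, we obtain

$$x_1-\lambda_1(a_j)\in E_j+\mathcal O\qquad(j\ge1).\tag{10}$$

To find the value of $\lambda_1(a_j)$, we prove by induction that

$$a_j\in s_j^{-n_j}(1+s_j\mathcal O).\tag{11}$$

Lemma 4 gives $p\,wx_0\ge wa_1\ge\min\{wx,wx_0\}$. As $wx<0$, the minimum must be $wx$. So $wx_0\ge-\frac{p+1}{p}\,ws_1\ge-p\,ws_1$. Thus $a_1-x=x_0-y\in s_1^{-p}\mathcal O$, which is (11) for $j=1$.

Assume (11) for $j$, and write $s=s_{j+1}$, $n=n_{j+1}$. Substitute (7) and expand. Since $n_j\equiv1\pmod p$ and $s_j\in s^{2p}\mathcal O$, we get

$$a_j=s^{-pn}\bigl(1-ts^p+s^{2p}b\bigr)\quad\text{with }b\in\mathcal O .$$

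Consequently,

$$\lambda_0(a_j)=s^{-n}\bigl(1+s^2\lambda_0(b)\bigr),\qquad \lambda_1(a_j)=s^{-n}\bigl(-s+s^2\lambda_1(b)\bigr).$$

The first equation gives (11) for $j+1$. The second shows that, for every $j$,

$$w\lambda_1(a_j)=(1-n_{j+1})\,ws_{j+1}<0 .$$

Being negative, this value belongs to $wE_j(x_1)$ by (10). The group $wE_j$ is generated by $pm_{j+1}\,ws_{j+1}$, and $1-n_{j+1}$ is prime to $m_{j+1}$. So the order of this value modulo $wE_j$ is at least $m_{j+1}$. Hence

$$[E_1(x_1):E_1]\ \ge\ [E_j(x_1):E_j]\ \ge\ (wE_j(x_1):wE_j)\ \ge\ m_{j+1}$$

for every $j$. But $L$ is algebraic over $E_1$, a contradiction. $\square$

**Proof of Theorem 3:** Let $(K,v)$ satisfy (1). Then $[K:K^p]\le p$ by (3), and $t\notin K^p$ because $vt\notin p\,vK$. So the construction above applies to $K$ and $t$. Extend $v$ to $L$ as the composition of $w$ with the valuation $v$ of $Lw=K$.

a) The transcendence degree is 1, as $L$ is algebraic over $K(s_1)$. If $K'|K$ is finite, then any extension of $w$ to $K'.L$ is trivial on $K'$. So $[K'.L:L]\ge[(K'.L)w:K]\ge[K':K]$, which proves regularity.

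b) This is Lemma 4.

c) Let $L'|L$ be finite. Extend $w$ to $L'$, extend $v$ from $K$ to $L'w$, and compose. Since $(K,v)$ is henselian and defectless, Proposition 5 yields

$$(vL':vL)\,[L'v:Lv]\ \ge\ (v(L'w):vK)\,[(L'w)v:Kv]\ =\ [L'w:K]\ =\ [L':L].$$

So equality holds in the fundamental inequality.

d) The subgroup $vK$ is convex in $vL$, with quotient $\mathbb Q$. Hence $vt$ is the least positive element of $vL$, and $vL/\mathbb Zvt$ is divisible.

e) We have $Lv=Kv=\mathbb F_p$.

f) Since $vy\ge0$ implies $wy\ge0$, this follows from Proposition 6. $\square$

## 5 Appendix: Optimal approximation in maximal fields

The following is Theorem 5 of [K1]. The decomposition of polynomial preimages into balls is taken from there. A direct minimality argument, in the style of ultrametric fixed point theorems, replaces the theorem on sums of spherically complete groups that is quoted in [K1].

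**Theorem 7** *Let $(K,v)$ be maximal, let $f_0,\dots,f_n\in K[X]$ be additive, and put $f(x)=\sum_i f_i(x_i)$ for $x\in K^{n+1}$. Assume that whenever $f(x)\ne0$, there is $h\in K^{n+1}$ with $v(f(x)-f(h))>vf(x)$ and $vf(h)=\min_i vf_i(h_i)$. Then for every $z\in K$, the function $\gamma(x)=v(z-f(x))$ attains a maximum.*

Proof: Call $B\subseteq K$ a ball if $a,b\in B$ and $v(c-a)\ge v(b-a)$ imply $c\in B$. Balls that meet are comparable. In a maximal field, every chain of closed balls has nonempty intersection [Ka, Theorem 4]. The same then holds for chains of arbitrary nonempty balls, because a closed ball lies between any two distinct members. It also holds for chains of nonempty finite unions of balls: an ultrafilter containing the chain contains one ball from each union, and these balls form a chain.

For $g\in K[X]$ and any value $\delta$, the set $\{a\in K\mid vg(a)\ge\delta\}$ is a finite union of balls. This is clear for constant $g$. Otherwise, extend $v$ and factor $g=d\prod_k(X-\alpha_k)$. Then

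$$vg(a)=\max_l\Bigl(vd+\sum_k\min\{v(a-\alpha_l),\,v(\alpha_l-\alpha_k)\}\Bigr),$$

the maximum being attained at a root $\alpha_l$ nearest to $a$. The $l$-th expression is an increasing function of $v(a-\alpha_l)$, so it is $\ge\delta$ on a ball.

Now put $S(x)=\prod_i\{a\in K\mid vf_i(a-x_i)\ge\gamma(x)\}$, a set containing $x$. If $x'\in S(x)$, then $\gamma(x')\ge\gamma(x)$ and $S(x')\subseteq S(x)$. By the preceding paragraphs, every chain of sets $S(x)$ has a common point $x'$, and so has the lower bound $S(x')$. By Zorn's Lemma, some $S(x)$ is minimal.

Suppose that $\gamma(x')>\gamma(x)$ for some $x'$. Then $vf(x'-x)=\gamma(x)$. The hypothesis, applied to $x'-x$, gives $h$ with $x+h\in S(x)$ and $\gamma(x+h)>\gamma(x)$. Then $S(x+h)\subseteq S(x)$ and $x\notin S(x+h)$, contradicting minimality. $\square$

## References

[GR] Gabber, O. – Ramero, L.: *Almost ring theory*, Lecture Notes in Math. **1800**, Springer (2003)

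[Ka] Kaplansky, I.: *Maximal fields with valuations*, Duke Math. J. **9** (1942), 303–321

[Kr] Krull, W.: *Allgemeine Bewertungstheorie*, J. reine angew. Math. **167** (1932), 160–196

[K1] Kuhlmann, F.-V.: *Elementary properties of power series fields over finite fields*, J. Symbolic Logic **66** (2001), 771–791; numbering as in arXiv:math/9807186

[K2] Kuhlmann, F.-V.: *A classification of Artin–Schreier defect extensions and characterizations of defectless fields*, Illinois J. Math. **54** (2010), 397–448

[K3] Kuhlmann, F.-V.: *Correction and notes to the paper "A classification of Artin–Schreier defect extensions and characterizations of defectless fields"*, arXiv:1812.01836

[K4] Kuhlmann, F.-V.: *Additive polynomials and their role in the model theory of valued fields*, in: Logic in Tehran, Lect. Notes Log. **26** (2006); arXiv:1003.5683

[La] Lang, S.: *Algebra*, revised 3rd ed., Springer (2002)

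[W] Warner, S.: *Topological fields*, North-Holland Math. Studies **157** (1989)
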